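\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\Lg}{\mathcal L}
\newcommand{\Ce}{\mathcal C}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{A proof of $1/f$ noise in the critical Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of accepted spin flips and the energy of the $N$-spin critical Ising model on a square lattice show canonical $1/f$ noise under Glauber dynamics. At every low frequency, the power spectral density lies between two constant multiples of $N/(f+1/t_L)$, where $t_L$ is the relaxation time. The autocorrelation decays logarithmically at all lags below $t_L$. The proof assumes neither dynamic scaling nor the existence of a dynamical exponent.
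\end{abstract}
\maketitle

{\it Introduction}--
Noise with a power spectrum inversely proportional to the frequency occurs in a wide range of physical systems. A superposition of exponential relaxations produces it when every octave of relaxation rates carries a comparable weight~\cite{DH}. Such a distribution of rates is usually assumed. Deriving it from a model with short-range interactions and no disorder is much harder.

The critical Ising model in two dimensions is a natural candidate. Chhimpa and Yadav~\cite{CY} simulated its Glauber dynamics and recorded the number $N_a(t)$ of flips accepted in each sweep. They observed a variance of order $N\ln N$, a logarithmic autocorrelation and a spectral exponent of 1, and they left an analytical prediction of this exponent open. Earlier numerical work related the noise of the model to its critical exponents~\cite{AMR,LF,ChenYu}. For the energy, the dynamic scaling hypothesis suggests the spectral exponent $1+\alpha/(\nu z)$, which equals 1 when $\alpha=0$, but this argument presupposes a scaling form for the time correlations. The closest rigorous results concern the slowest mode or a single spin. The relaxation time is polynomial in the size~\cite{LS}, the dynamical exponent is at least 2~\cite{MSW}, and the spin autocorrelation decays at least as a power~\cite{Hu}. Together with the logarithmic specific heat, the bounds on the relaxation time control only the average weight per octave. They allow long gaps and high peaks in the distribution of rates.

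We exclude both, and obtain for $N_a(t)$ and for the energy
\begin{equation}
S(f,N)\asymp \frac{N}{f+1/t_L},\qquad C(\tau,N)\asymp N\ln\frac{2t_L}{\tau},
\label{main}
\end{equation}
at every low frequency $f$ and every lag $1\le\tau\le t_L$. To our knowledge, no such pointwise bounds have been proved before. Each octave of lengths contributes a variance of order $N$ to the energy. We show that the contribution of length $R$ relaxes, up to an error of variance $O(N)$, on one time scale $\Theta(R)$. We also show that $\Theta(R)$ grows between two powers of $R$ across every range of scales. Octaves of length therefore turn into octaves of time.

{\it The Ising model}--
The spins $s_x=\pm1$ occupy an $L\times L$ torus, with $N=L^2$, energy $E=-\sum_{\langle x,y\rangle}s_xs_y$ and magnetization $M=\sum_xs_x$. The measure is $\mu\propto e^{-\beta E}$ with $\beta=\frac12\ln(1+\sqrt2)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$. We write $\mu_\infty$ for the measure on the plane, $\mu_S^\eta$ for the measure on $S$ with boundary condition $\eta$, and $\Pi_S$ for the conditional expectation given the spins outside $S$. The box $B_r(x)$ has radius $r$ in the maximum norm $|\cdot|$, with $B_r=B_r(0)$ and $\Pi_r=\Pi_{B_r}$. The translate of a function $\varphi$ by $x$ is $\varphi_x$. Even and odd refer to $s\to-s$, and $\osc$ is the maximum minus the minimum.

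The notation $X\lesssim Y$ means $X\le kY$ with a constant independent of $L$ and of all lengths and times, and $\asymp$ means both bounds. Subscripts show any further dependence of the constants. The constants $k$ and $c>0$ may change from line to line. We omit integer parts and take $R\le R_*=L/100$.

An attempt of Glauber dynamics picks a uniform site $x$ and flips it with probability $a_x=[1+\exp(2\beta s_x\sum_{y\sim x}s_y)]^{-1}$. A sweep consists of $N$ attempts. One attempt has transition matrix $1-\Lg/N$, where $\Lg=\sum_x(1-\Pi_{\{x\}})$. We set $P_t=e^{-t\Lg}$, $\D(F,G)=\langle F,\Lg G\rangle$ and $\D(F)=\D(F,F)$. The relaxation time $t_L$ is the inverse spectral gap of $\Lg$. All processes are stationary.

We use the following known facts.

(i) Conditional and marginal laws of $\mu$ satisfy the FKG lattice condition. Thus increasing functions are positively correlated, and $\Pi_S$ and $P_t$ preserve them. Raising the conditioning spins multiplies the law of any other set of spins by an increasing density. For $s_A=\prod_{x\in A}s_x$, one has $\mu_S^\eta(s_A)\le\mu_S^+(s_A)$, and the right side decreases with $S$. The spins arise by giving independent signs to the clusters of a random-cluster (FK) configuration $\omega$. Its law is positively associated and monotone in the boundary condition~\cite{Grimmett,Martinelli}.

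(ii) On any finite ferromagnetic graph with arbitrary external fields, $\Cov(s_x,s_y)$ is at most its value at zero field~\cite{DSS}.

(iii) In the critical FK model, a rectangle of fixed shape has an open crossing with probability at least $c$, uniformly in the size and the boundary condition. The same holds for dual crossings. Also, $\mu^+_{B_r}(s_0)\asymp r^{-1/8}$ and $\mu_\infty(s_0s_x)\asymp|x|^{-1/4}$~\cite{DHN}.

(iv) For a fixed set $A$ of even size, $\mu^+_{B_r}(s_A)-\mu_\infty(s_A)=O(1/r)$. This is Theorem 1.1 of Ref.~\cite{GHP} for discs, and it passes to boxes by (i).

(v) Under $\mu_\infty$, two bond energies at Euclidean distance $d\to\infty$ have covariance $(1+o(1))/(\pi d)^2$~\cite{Hecht}.

(vi) In a square with plus boundary condition, the rescaled leftmost interface loops converge in law, uniformly as curves, to the nested loop ensemble ${\rm CLE}_3$~\cite{BH}. Its loops are simple and disjoint, and only finitely many exceed any given diameter.

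{\it Analytical methods}--
We begin with a mixing estimate that holds for all boundary conditions.

\begin{lemma}\label{mix}
Let $K,K'$ be disjoint sets, and fix the spins on a third set arbitrarily. Delete the fixed sites and contract each of $K,K'$ to a vertex. Let $p$ be the FK probability that these two vertices are connected. The joint law of the spins on $K$ and $K'$ has a density between $1/\gamma$ and $\gamma=[(1+p)/(1-p)]^4$ with respect to the product of its marginals. Moreover,

(a) $\gamma\lesssim_\epsilon1$ if ${\rm dist}(K,K')\ge\epsilon\,{\rm diam}\,K$;

(b) $\gamma-1\lesssim(r/r')^c$ if $K\subset B_r(x)$, $K'\cap B_{r'}(x)=\emptyset$ and $r'\ge2r$.
\end{lemma}

\begin{proof}
Let $Z(\zeta,\zeta')$ be the joint law, and put $e^{4J}=Z(+,+)Z(-,-)/[Z(+,-)Z(-,+)]$. Fields on the two contracted vertices do not change $J$. Choose them so that the law of these two spins is proportional to $e^{Jss'}$. Then (ii) gives $\tanh J\le p$. By (i), $\ln Z(\zeta,\zeta')-\ln Z(\zeta,-)$ increases with $\zeta$ and has oscillation at most $4J$. Every cross ratio of $Z$ is thus at most $e^{8J}\le\gamma$, which bounds the density.

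For (a), cover the points at distance ${\rm dist}(K,K')/2$ from $K$ by $O_\epsilon(1)$ boxes whose surrounding annuli avoid $K\cup K'$. By (iii) and positive association, all these annuli contain dual circuits with probability bounded below. For (b), use the order $\ln(r'/r)$ disjoint annuli between the sets.
\end{proof}

Write $W_S(F)=\|F-\Pi_SF\|^2$. This increases with $S$ and is subadditive over mutually non-adjacent sets. Suppose that, with the spins outside $U\cup V$ fixed, $U\setminus V$ and $V\setminus U$ satisfy Lemma~\ref{mix}. Then $\Pi_U\Pi_V-\Pi_{U\cup V}$ has norm at most $1-1/\gamma$. This gives the standard two-block inequality~\cite{Martinelli}
\begin{equation}
W_{U\cup V}\le2\gamma^2(W_U+W_V).
\label{two}
\end{equation}
Define a block form and a time scale by
\[
\B_r(F)=r^{-2}\sum_xW_{B_r(x)}(F),\qquad
\Theta(R)=\max_{1\le r\le R}\ \sup_F\frac{\B_r(F)}{\D(F)}.
\]
Clearly $\Theta(R)\asymp1$ for bounded $R$. As in Ref.~\cite{LS}, we cover a box or the torus by two overlapping pieces and repeat a bounded number of times. Equation~(\ref{two}) and averaging over translations give
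\begin{equation}
\B_{2r}\lesssim\B_r,\qquad\Theta(2r)\lesssim\Theta(r),\qquad t_L\lesssim\Theta(R_*).
\label{double}
\end{equation}
Call a family of sets $r$-sparse if their diameters are $O(r)$ and each box of radius $r$ meets $O(1)$ of them. Each member lies in at least $r^2$ boxes of radius $kr$, so
\begin{equation}
\sum_iW_{S_i}\lesssim\B_{kr}\lesssim\Theta(r)\D.
\label{sparse}
\end{equation}

Divide $B_R$ into $n\times n$ cells, $n\ge10$, by lines that include its four sides. Let $\Ce$ be the sites off the lines, and $\Lambda$ the sites of $B_R$ within $wR$ of the lines. We call the components of $K=B_R\setminus\Lambda$ the cores.

\begin{lemma}\label{grid}
There is $w=w(n)>0$ such that, for large $R$, $W_\Lambda+W_\Ce\lesssim\sum_iW_{S_i}$ for an $(R/n)$-sparse family of $O(n^2)$ sets. The constants do not depend on $n$. The same bound holds for $W_{K^c}(F)$ if $F$ depends only on $B_{R/2}$.
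\end{lemma}

\begin{proof}
Subadditivity handles $\Ce$. With $\ell=2R/n$, let $U$ consist of the sites of $\Lambda$ within $\ell/3$ of a node. Let $V$ consist of those farther than $\ell/4$ from every node. The components of $U$ and $V$ form a sparse family. A path in $\Lambda$ from $U\setminus V$ to $V\setminus U$ must traverse one of $O(n^2)$ corridors of length $\ell/12$ and width at most $2wR$. By (iii), $p\lesssim n^2(wn)^c$, so $p\le1/2$ for small $w$. Now apply Eq.~(\ref{two}). For $K^c$, add $B_R^c$ to $U$ and move the corridors along the four sides from $V$ to $U$. The resulting outer component of $U$ misses $B_{R/2}$ and contributes zero.
\end{proof}

Next we compare arbitrary functions with increasing ones. For a set $K$, let
\[
X_K=\frac{\mathbf 1\{s\equiv+\text{ on }K\}-\mathbf 1\{s\equiv-\text{ on }K\}}{\mu(s\equiv+\text{ on }K)}.
\]
For $K\subset S$ and $\eta\le\eta'$, put $\Delta\varphi=\mu_S^{\eta'}(\varphi)-\mu_S^\eta(\varphi)$. Let $h_K$ be the ratio of these two laws on $K$. It is increasing and has $\mu_S^\eta$-mean 1.

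\begin{lemma}\label{upper}
If ${\rm dist}(K,S^c)\ge\epsilon\,{\rm diam}\,K$, then $\Delta X_K\asymp_\epsilon\osc h_K$. For every function $\varphi$ of the spins in $K$, the two functions $k_\epsilon\,\mu(|\varphi|)\,\Pi_SX_K\pm\Pi_S\varphi$ are increasing and are bounded by $O_\epsilon(\mu(|\varphi|))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{mix}(a), $\mu_S^\eta\asymp_\epsilon\mu$ on $K$. Hence $\Delta X_K\asymp_\epsilon[h_K(+)-1]+[1-h_K(-)]$. Also, $|\Delta\varphi|=|\mu_S^\eta((h_K-1)\varphi)|\lesssim_\epsilon\mu(|\varphi|)\osc h_K$.
\end{proof}

To measure the part of an observable that relaxes within time $t$, set
\[
q(F)=\langle F,(1-P_t)F\rangle,\qquad
v(\varphi)=\Big[q\Big(\sum_x\varphi_x\Big)\Big/N\Big]^{1/2},\qquad
\chi(t)=q(M)/N.
\]
Thus $2N\chi(t)$ is the mean-square displacement of the magnetization, studied numerically in Ref.~\cite{Liu}. The function $\chi$ is increasing and concave, with $\chi(t)\le t$. The spectral theorem gives
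\begin{equation}
\|F-P_tF\|^2+t\D(P_tF)\lesssim q(F)\le\min\{\|F\|^2,t\D(F)\}.
\label{spec}
\end{equation}
For increasing $F,G$, we have $\langle F,(1-P_t)G\rangle=\int_0^t\D(F,P_uG)\,du\ge0$. Therefore the seminorm $v$ satisfies
\begin{equation}
v(\varphi')\le v(\varphi)\quad\text{whenever }\varphi\pm\varphi'\text{ are increasing.}
\label{cone}
\end{equation}
If $\varphi$ depends only on $B_r$, then
\begin{equation}
v(\varphi)\lesssim r\sqrt{t\D(\varphi)},\qquad v(\varphi-\Pi_r\varphi)\lesssim r\|\varphi\|.
\label{local}
\end{equation}
The first bound holds because only $O(r^2)$ translates depend on a given spin. The second holds because translates of $\varphi-\Pi_r\varphi$ at distance greater than $2r+2$ are orthogonal. Applying it at dyadic scales, with (iii), gives $v(s_0-\Pi_rs_0)\lesssim r^{7/8}$.

For $r\le L/20$, let $\psi_r=\Pi_{2r}X_{B_r}$, which is bounded. Put $V(r)=v(\psi_r)/r$ and $y(r)=\chi(t)^{1/2}r^{-7/8}$.

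\begin{lemma}\label{slow}
One has $1+V(r)\asymp1+y(r)$. Moreover, let $g$ be an odd increasing function of the spins in $B_r$, with $\|g\|\le1$ and $\mu^+_{B_{2r}}(g)\ge\kappa>0$. Then $\chi(t)\lesssim_\kappa r^{7/4}[1+t\D(g)]$.
\end{lemma}

\begin{proof}
We first show that, for increasing $h$ depending only on sites with $|x|\ge2r$,
\begin{equation}
\mu(hg)\gtrsim\kappa\,[\mu(h\mid s\equiv+\text{ on }B_r)-\mu(h\mid s\equiv-\text{ on }B_r)].
\label{harnack}
\end{equation}
Let $\Gamma$ and $\Gamma'$ be the innermost and outermost open FK circuits around $B_r$ in $B_{2r-1}\setminus B_r$. They exist with probability at least $c$. Given $\omega$, the cluster signs are independent and $g$ has mean zero. Positive correlation of the signs gives $\mu(hg\mid\omega)\ge0$ always. When $\Gamma$ exists, conditioning on its sign $s_\Gamma$ gives
\[
\mu(hg\mid\omega)\ge\mu(hs_\Gamma\mid\omega)\,\mu(gs_\Gamma\mid\omega).
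\]
The last factor is nonnegative and is determined by $\Gamma$ and the edges inside it. Given these, the mean of $hs_\Gamma$ is $\frac12[\mu(h\mid+\text{ on }\Gamma)-\mu(h\mid-\text{ on }\Gamma)]$, which is at least half the bracket in Eq.~(\ref{harnack}). Next, $\mu(gs_{\Gamma'}\mid\omega)$ vanishes unless the cluster of $\Gamma'$ meets $B_r$, and then that cluster contains $\Gamma$. So $\mu(gs_\Gamma\mid\omega)\ge\mu(gs_{\Gamma'}\mid\omega)$. Given $\Gamma'$ and the edges outside it, the mean of $gs_{\Gamma'}$ is at least $\mu^+_{B_{2r}}(g)$. This proves Eq.~(\ref{harnack}).

Now take $S=B_{mr}$ with $m\ge10$ and $mr\le L/4$, and let $h=h_{B_{2r}}$. This function depends only on the outer layer of $B_{2r}$. By Lemma~\ref{mix}(b), $\mu^\eta_S$ has density $1+O(m^{-c})$ with respect to $\mu$ on $B_{2r}$. Up to errors $O(m^{-c}\osc h)$, the left side of Eq.~(\ref{harnack}) is therefore $\Delta g$ and its bracket is $\osc h_{B_r}$. Since $\kappa\lesssim1$, Lemma~\ref{upper} gives
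\[
0\le\Delta X_{B_r}\le(k/\kappa)\,(\Delta g+m^{-c}\Delta X_{B_{2r}}).
\]
Thus $\Pi_{mr}[(k/\kappa)(g+m^{-c}\psi_{2r})\pm\psi_r]$ are increasing. By Eqs.~(\ref{cone}) and (\ref{local}),
\begin{equation}
V(r)\le(k/\kappa)\,[\,v(g)/r+m^{-c}V(2r)+m\,],
\label{rec}
\end{equation}
where $k$ does not depend on $m$. If instead $mr>L/4$, we have the trivial bound $V(r)\lesssim L/r\lesssim m$.

Take $g=cr^{1/8}\Pi_{r-1}s_0$. By (iii), it satisfies the hypotheses with a fixed $\kappa$, and $v(g)/r\lesssim1+y(r)$. For a large fixed $m$, Eq.~(\ref{rec}) becomes $V(r)\le k[1+y(r)]+V(2r)/2$. Iterating until the trivial bound applies gives $V\lesssim1+y$. Conversely, Lemma~\ref{upper} with $\varphi=\Pi_{r-1}s_0$ and Eq.~(\ref{cone}) give $v(\Pi_{2r}s_0)\lesssim r^{7/8}V(r)$. Hence $y\lesssim1+V$.

It follows that $V(2r)\lesssim1+V(r)$. For general $g$, choose $m=m(\kappa)$ so that this term is absorbed in Eq.~(\ref{rec}). Equation~(\ref{local}) then gives $y(r)\lesssim_\kappa1+\sqrt{t\D(g)}$.
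\end{proof}

This yields a Poincar\'e inequality for local increasing functions.

\begin{lemma}\label{poinc}
For each $n\ge10$ there is $k_n$ with the following property. If $R$ is large and $\chi(t)\ge k_nR^{7/4}$, every increasing function $g$ of the spins in $B_R$ satisfies $\Var(g)\lesssim[\Theta(R/n)+t]\D(g)$. The implied constant does not depend on $n$.
\end{lemma}

\begin{proof}
Let $\Var(g)=1$, and place the grid of Lemma~\ref{grid} on $B_{2R}$. The functions $g_1=\Pi_{K^c}g$ and $g_2=\Pi_\Ce g_1$ are increasing, and $\|g-g_2\|^2\lesssim\Theta(R/n)\D(g)$. We are done unless $\|g-g_2\|\le1/2$, in which case $g_2(+)-g_2(-)\ge1/2$.

Write $\mu^\pm=\mu^\pm_{B_{4R}}$. By (i), $\mu^+(g)-\mu^-(g)\ge\mu^+[g_1(s)-g_1(-s)]$. Given $\omega$, the last integrand has nonnegative mean. With probability at least $c_n>0$, every cell contains an open circuit around its core and these circuits are connected to the boundary. Condition on the outermost such circuits and on the edges outside them. Their interiors then have plus boundary conditions, so the integrand has mean at least $g_2(+)-g_2(-)$. Lemma~\ref{slow} now applies to the odd part of $g$, with $r=2R$ and $\kappa=c_n/4$. It gives $\chi(t)\lesssim_nR^{7/4}[1+t\D(g)]$. For large $k_n$, this forces $t\D(g)\ge1$.
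\end{proof}

To pass to arbitrary functions, we must control dynamics next to frozen spins. We replace an arbitrary boundary by one whose thin neighborhood has little influence on the interior.

\begin{lemma}\label{bd}
Let $w,\delta\in(0,1/4)$. There is $u>0$ such that the following holds under $\mu^\eta_{B_R}$, for all large $R$ and all $\eta$. One can reveal spins one at a time, leaving an unrevealed set $D$ with $B_{(1-w)R}\subset D\subset B_R$. One can then choose $A_+,A_-\subset D\setminus B_{(1-w)R}$, whose union contains all sites of $D$ within graph distance $uR$ of $D^c$, so that
\begin{equation}
\mathbb E\,|\nu(H\mid s\equiv\pm\text{ on }A_\pm)-\nu(H)|\le\delta
\label{screen}
\end{equation}
for every increasing $[0,1]$-valued function $H$ of the spins in $B_{(1-w)R}$. Here $\nu$ is the law given the revealed spins, and $\mathbb E$ averages over them.
\end{lemma}

\begin{proof}
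Place a minus spin at the center of each face and join it to the four corners. On this triangulation the interfaces are disjoint simple curves. Apart from microscopic ones, they follow the leftmost loops of (vi). Choose $b\in(1-w/4,1-w/8)$ and reveal all spins with $|x|\ge bR$. Follow each interface that enters the square $|x|<bR$, revealing the corners of the triangles it visits. Stop when it leaves that square or hits $|x|=(1-w/2)R$. In the second case, call its endpoint a tip. The explored arcs and the region $|x|\ge bR$ form a connected set $\mathcal X$.

Take $u\ll u_2\ll u_1\ll w$. Let $A_0$ be the sites of $D$ within $u_1R$ of a tip. Let $A_\pm$ consist of $A_0$ and the sites of $D$ within graph distance $uR$ of $D^c$ whose nearest revealed spin is $\pm$. Ties are broken arbitrarily. We treat $A_+$. The argument for $A_-$ is the same with signs exchanged.

Suppose there are at most $n_0$ tips. Fixing their neighborhoods to plus, one at a time, changes the mean of $H$ by $O(n_0(u_1/w)^c)$, by Lemma~\ref{mix}(b). Let $\mathcal F$ be the event that a nearest-neighbor minus path in $D\setminus A_0$ joins $A_+$ to $B_{(1-w)R}$. With $A_0$ fixed to plus, reveal $A_+$, the minus clusters that meet it, and their neighbors. Off $\mathcal F$, the remaining sites see only plus spins among those newly revealed. The law on $B_{(1-w)R}$ then dominates $\nu(\cdot\mid+\text{ on }A_+)$. Since $\mathcal F$ is decreasing, fixing the rest of $A_+$ raises the mean of $H$ by at most $\nu(\mathcal F)$.

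Suppose $\mathcal F$ occurs, and let $x$ be the start of the minus path. The box $B=B_{u_1R/2}(x)$ contains no tip. In $B$, the unexplored interfaces are thus closed loops or arcs with both ends on $\partial B$, all disjoint from $\mathcal X$. Join $x$ by a shortest lattice path to its nearest revealed site, which is plus, and continue to $\mathcal X$ within one triangle. This path crosses unexplored interfaces an odd number of times. Both its ends are joined to $\partial B$ without such a crossing, by the minus path and by $\mathcal X$. It therefore crosses each closed loop an even number of times. Hence an unexplored arc passes within $2uR$ of $x$ and reaches $\partial B$ in both directions. There are two cases.

(A) If $bR-|x|\ge u_2R$, the two halves of this arc and an explored arc give three disjoint crossings of an annulus with radii $2uR$ and $u_2R$.

(B) Otherwise, the arc comes within $2u_2R$ of the square $|\cdot|=bR$. It stays inside that square while extending to distance $u_1R/4$ in both directions.

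These events, and the number of tips, depend only on $B_{bR}$. By Lemma~\ref{mix}(a), it suffices to bound their probabilities for the plus boundary condition, where (vi) applies. Tips come from crossings of a fixed annulus, so their number is tight. This fixes $n_0$ and then $u_1$. As $R\to\infty$ and then $u_2\to0$, case (B) requires $b$ to be a local maximum value of $|\cdot|$ along a limiting loop. There are only countably many such values, so we may choose $b$ at the outset to make this a null event. As $R\to\infty$ and then $u\to0$, case (A) requires a double point or a contact between two loops, which is also a null event. This proves Eq.~(\ref{screen}).
\end{proof}

We can now identify the time scale.

\begin{lemma}\label{time}
For $1\le R\le R_*$, one has $\chi(\Theta(R))\asymp R^{7/4}$. Consequently, for $r\le R$ and a constant $k$,
\begin{equation}
(R/r)^{7/4}\lesssim\Theta(R)/\Theta(r)\lesssim(R/r)^k.
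\label{growth}
\end{equation}
\end{lemma}

\begin{proof}
Let $t_*$ be the best constant in $\Var(g)\le t_*\D(g)$ for increasing functions on $B_R$. Place the $n\times n$ grid on $B_R$, with $R$ large, and fix $\eta$ outside. Write $\|\cdot\|_\eta$ for the norm under $\mu^\eta_{B_R}$. For $F$ of mean zero under this measure, put $H=\Pi_\Lambda\Pi_\Ce\Pi_\Lambda F$. Then
\[
\|F-H\|_\eta\le2\|F-\Pi_\Lambda F\|_\eta+\|F-\Pi_\Ce F\|_\eta.
\]
Apply Lemma~\ref{upper} with $S=\Ce$ and $\varphi=\Pi_\Lambda F$. It shows that $H=H_1-H_2$, where the $H_i$ are increasing functions of the cores with $|H_i|\lesssim_n\|F\|_\eta$.

Reveal spins as in Lemma~\ref{bd}. Consider three Glauber semigroups on $D$, each reversible for $\nu$. In $P^0_t$ all sites have rate 1. In $P^1_t$ the sites of $A_+$ have a large rate, and in $P^2_t$ the sites of $A_+\cup A_-$ have that rate. Under the monotone coupling, the first two stationary processes lie below the stationary process with $A_+$ frozen to plus. Hence $P_t^0H_i$ and $P_t^1H_i$ have a common upper bound whose $\nu$-mean is $\nu(H_i\mid+\text{ on }A_+)$. So
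\[
\nu(|P_t^0H_i-P_t^1H_i|)\le2[\nu(H_i\mid+\text{ on }A_+)-\nu(H_i)].
\]
Freezing $A_-$ to minus compares $P^1_t$ and $P^2_t$ in the same way.

Send the large rate to infinity, and let $g_i$ be a limit point of $P^2_tH_i$. By Eq.~(\ref{screen}) and the bound on $H_i$,
\[
\mathbb E\,\nu[(P_t^0H_i-g_i)^2]\lesssim_n\delta\|F\|_\eta^2.
\]
The Dirichlet form of $P_t^2H_i$, with the large rates included, is at most $\max H_i^2/t$. Thus $g_i$ does not depend on $A_+\cup A_-$, and its Dirichlet form under $\nu$ obeys the same bound. It is an increasing function of spins farther than $uR$ from $D^c$. On these spins $\nu\asymp_u\mu$, by Lemma~\ref{mix}(a). Therefore $\Var_\nu(g_i)\lesssim_{n,u}(t_*/t)\|F\|_\eta^2$. We choose $t$ to be a multiple of $t_*$, depending on $n$ and $\delta$, so that this is at most $\delta\|F\|^2_\eta$.

Now write
\[
F=(F-P_t^0F)+P_t^0(F-H)+(P_t^0H_1-g_1)-(P_t^0H_2-g_2)+g_1-g_2.
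\]
Since $B_{R/2}\subset D$, we obtain
\[
\|F-\Pi_{R/2}F\|_\eta^2\le\mathbb E\Var_\nu(F)
\le kt\sum_{x\in B_R}\|F-\Pi_{\{x\}}F\|_\eta^2+k\|F-H\|_\eta^2+k_n\delta\|F\|_\eta^2.
\]
For a general $F$, apply this to $F-\Pi_RF$. Average over $\eta$, sum over translates of the box, and divide by $R^2$. Lemma~\ref{grid} and Eq.~(\ref{double}) give
\[
\B_R\lesssim\B_{R/2}\le k[t+\Theta(R/n)]\D+k_n\delta\,\B_R.
\]
For small $\delta=\delta(n)$, the last term is absorbed, leaving $\B_R\le[k\Theta(R/n)+k_nt_*]\D$.

Let $Y(R)=\chi(\Theta(R))R^{-7/4}$. If the maximum defining $\Theta(R)$ is attained below $R$, then $Y(R)\le Y(R-1)$. Otherwise, bound $t_*$ by Lemma~\ref{poinc} with a second integer $n'$, at the time when $\chi$ equals $k_{n'}R^{7/4}$. If there is no such time, then $Y(R)\le k_{n'}$. If there is, concavity and subadditivity of $\chi$ give
\[
Y(R)\le kn^{-7/4}\,Y(R/n)+k_n(n')^{-7/4}\,Y(R/n')+k_{n,n'}.
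\]
Choose $n$ and then $n'$ so that both coefficients are at most $1/4$. Since $Y$ is bounded for bounded $R$, induction gives $Y\lesssim1$.

For the reverse bound, let $S$ be a union of order $N/R^2$ non-adjacent boxes of radius $R$. By (i), the conditional variance of the magnetization of a box is at least that of the concentric box of half the radius. By Lemma~\ref{mix}(a) and (iii), this is $\gtrsim R^{15/4}$. With $t=\Theta(R)$, Eqs.~(\ref{sparse}) and (\ref{spec}) give
\[
NR^{7/4}\lesssim W_S(M)\lesssim\|M-P_tM\|^2+t\D(P_tM)\lesssim N\chi(t).
\]
Finally, concavity gives $\Theta(R)/\Theta(r)\ge\chi(\Theta(R))/\chi(\Theta(r))$, which is the lower bound in Eq.~(\ref{growth}). The upper bound follows from Eq.~(\ref{double}).
\end{proof}

{\it Results}--
Fix an even function $\varphi$ of finitely many spins, on which constants may now depend. Let $\Phi=\sum_x[\varphi_x-\mu(\varphi)]$. Its distribution of relaxation rates is the measure $\rho(I)=\|\mathbf 1_I(\Lg)\Phi\|^2$. The two cases of interest are the site energy $e_0=\frac12s_0\sum_{y\sim0}s_y$, for which $E=-\sum_xe_x$, and the flip probability $a_0$.

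\begin{theorem}\label{rates}
For every such $\varphi$ and every $\lambda>0$, one has $\rho([\lambda,2\lambda])\lesssim N$. For $\varphi=e_0$ and $\varphi=a_0$, there is a constant $j$ such that, for all large $L$,
\[
\rho([\lambda/j,j\lambda])\ge N\qquad\text{whenever }1/t_L\le\lambda\le1.
\]
Both statements also hold for every reversible single-spin-flip generator with rates bounded between two positive constants.
\end{theorem}

\begin{proof}
We first separate the length scales. For $r$ above a fixed $r_0$, set $\varphi^r=\Pi_r\varphi-\mu(\varphi)$ and $\Phi_r=\sum_x\varphi_x^r$. For even $A$, facts (i) and (iv) give $\Pi_rs_A-\mu_\infty(s_A)\le k/r$. The left side has mean zero under $\mu_\infty$, so its $L^1$ norm is $O(1/r)$. Lemma~\ref{mix}(a) turns this into a uniform bound at radius $2r+2$. Expanding $\varphi$ in the products $s_A$, we find
\begin{equation}
|\varphi^r|\lesssim1/r.
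\label{size}
\end{equation}
Conditioning outside two disjoint boxes gives $|\Cov(\varphi,\varphi'_x)|\lesssim|x|^{-2}$ for any second such function $\varphi'$.

We claim that, for $r\le R$,
\begin{equation}
\langle\Phi_r,\Phi'_R\rangle=N\sum_{|x|>R}\Cov(\varphi,\varphi'_x)+O(N).
\label{cov}
\end{equation}
Write $G=(\varphi')^R_x$. For $|x|>R+2r+2$, the Markov property gives $\langle\varphi^r,G\rangle=\Cov(\varphi,\varphi_x')$. The $O(rR)$ terms with $||x|-R|\le2r+2$ are each $O(1/(rR))$. For the remaining terms, put $d=R-|x|$, so that $\langle\varphi^r,G\rangle=\langle\varphi^d,G\rangle$. This is $O((d/R)^c/(dR))$. For $d\ge R/100$ the bound follows from Eq.~(\ref{size}). For smaller $d$, put $\ell=\sqrt{dR}$ and write $G=\Pi_{B_R(x)}(\varphi')_x^{R/2}$. By Lemma~\ref{mix}(b), changing the spins in $B_\ell$ changes $G$ by $O((\ell/R)^c/R)$. Fixing those spins leaves a function whose covariance with $\varphi^d$ is $O((d/\ell)^c/(dR))$, by the same lemma. There are $O(R)$ sites for each $d$, so these terms sum to $O(1)$. This proves Eq.~(\ref{cov}), and hence
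\begin{equation}
\langle\Phi_r-\Phi_R,\Phi'_r-\Phi'_R\rangle=N\sum_{r<|x|\le R}\Cov(\varphi,\varphi_x')+O(N).
\label{shell}
\end{equation}

Conditioning outside boxes of radius $|x|/3$ and using Lemma~\ref{mix}(b) shows that the covariances on the torus and the plane differ by $O(|x|^{-2}(|x|/L)^c)$. These errors sum to $O(1)$. By (v), the covariance of $e_0$ and $e_x$ on the plane is asymptotic to $4/(\pi d)^2$ at Euclidean distance $d$. Therefore
\begin{equation}
\sum_{r<|x|\le R}\Cov(e_0,e_x)=\Big(\frac8\pi+o(1)\Big)\ln\frac Rr\qquad\text{as }R/r\to\infty.
\label{log}
\end{equation}

For $a_0$ we need a sign. Let $\mu'$ be the model with the origin deleted, and let $s_1,\dots,s_4$ be the neighbors of the origin. Put $h=\sum_is_i$, $m_2=\mu'(\sum_{i<l}s_is_l)$ and $m_4=\mu'(s_1s_2s_3s_4)$. The FK clusters partition the four neighbors as $1{+}1{+}1{+}1$, $2{+}1{+}1$, $2{+}2$, $3{+}1$ or $4$. The corresponding conditional values of $m_4$ are $0,0,1,0,1$, and those of $m_2-m_4$ are $0,1,1,3,5$. Both increase with $\omega$. If $\partial$ is the derivative with respect to the coupling of a bond not incident to the origin, positive association gives $0\le\partial m_4\le\partial m_2$. Summing over $s_0$ gives
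\[
\mu(a_0)=\frac{\mu'({\rm sech}\,\beta h)}{2\mu'(\cosh\beta h)},\qquad
\mu(e_0)=\frac{\mu'(h\sinh\beta h)}{2\mu'(\cosh\beta h)}.
\]
Since $\cosh2\beta=\sqrt2$ and $\cosh4\beta=3$,
\begin{align*}
8\mu'({\rm sech}\,\beta h)&=\tfrac{10}3+2\sqrt2-\tfrac23m_2+(\tfrac{10}3-2\sqrt2)m_4,\\
8\mu'(\cosh\beta h)&=6+4\sqrt2+2m_2+(6-4\sqrt2)m_4.
\end{align*}
As $0<\frac{10}3-2\sqrt2<\frac23$, we get $-\partial\mu(a_0)\gtrsim\partial m_2$. Also $\partial\mu(e_0)\lesssim\partial m_2$, because $\mu(e_0)$ is a ratio of affine functions of $m_2,m_4$ with denominator at least 2. Thus $-\Cov(a_0,e_x)\gtrsim\Cov(e_0,e_x)$ for $|x|\ge2$. Equations~(\ref{shell}) and (\ref{log}) and the Cauchy--Schwarz inequality give, for both $e_0$ and $a_0$,
\begin{equation}
\|\Phi_r-\Phi_R\|^2\gtrsim N\ln(R/r)\qquad\text{for large }R/r.
\label{lower}
\end{equation}

The central step is that a cutoff in length agrees with a cutoff in time:
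\begin{equation}
\big\|\mathbf 1_{[0,1/\Theta(R)]}(\Lg)\,\Phi-\Phi_R\big\|^2\lesssim N.
\label{key}
\end{equation}
Set $t=\Theta(R)$. Apply Lemma~\ref{upper} to $\varphi^{R/2-1}$, with $K=B_{R/2}$ and $S=B_R$. Equations~(\ref{cone}) and (\ref{size}) give $v(\varphi^R)\lesssim V(R/2)$, which is $O(1)$ by Lemmas~\ref{slow} and \ref{time}. By Eq.~(\ref{spec}),
\[
\|\Phi_R-P_t\Phi_R\|^2+t\D(P_t\Phi_R)\lesssim N.
\]
Hence the part of $\Phi_R$ with rates above $1/t$ has squared norm $O(N)$.

Next consider $G=\Phi_r-\Phi_{2r}$. Since $\Pi_{2r}(\varphi^r-\varphi^{2r})=0$, Eq.~(\ref{size}) gives, for every $F$,
\[
\langle G,F\rangle^2\lesssim\Big(r^{-1}\sum_xW_{B_{2r}(x)}(F)^{1/2}\Big)^2\lesssim N\Theta(2r)\D(F).
\]
Taking $F=\mathbf 1_{[0,1/t]}(\Lg)G$ yields $\|F\|^2\lesssim N\Theta(2r)/t$. The same argument handles $\Phi-\Phi_r$ for bounded $r$. By Eq.~(\ref{growth}), the norms sum geometrically over $r=R/2,R/4,\dots$. So the part of $\Phi-\Phi_R$ with rates at most $1/t$ has squared norm $O(N)$. This proves Eq.~(\ref{key}).

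Subtracting Eq.~(\ref{key}) at two scales gives
\[
\rho\big((1/\Theta(R),1/\Theta(r)]\big)^{1/2}=\|\Phi_r-\Phi_R\|+O(\sqrt N).
\]
For $R=2r$, this window has mass $O(N)$ by Eq.~(\ref{shell}). By Eq.~(\ref{growth}), a bounded number of such windows covers any octave between $1/\Theta(R_*)$ and $1/\Theta(r_0)$. Lower rates have total mass $O(N)$, by Eqs.~(\ref{size}) and (\ref{key}). So do higher rates, because $\int\lambda\,d\rho=\D(\Phi)\lesssim N$. This proves the upper bound.

If $R/r$ is a large constant, Eq.~(\ref{lower}) gives the window mass at least $N$. The ratio of its endpoints is bounded, by Eq.~(\ref{growth}). Since $t_L\lesssim\Theta(R_*)$, every $\lambda\in[1/t_L,1]$ is within a bounded factor of such a window. This proves the lower bound. The lowest window also shows that $t_L\asymp\Theta(R_*)$, so $\ln t_L\asymp\ln N$.

Finally, the last two estimates leading to Eq.~(\ref{key}) involve the generator only through its Dirichlet form. They hold, with the same auxiliary function $P_t\Phi_R$, for any generator whose form is comparable with $\D$.
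\end{proof}

We now return to the signals recorded in a simulation. Let $C(\tau,N)$ be the autocovariance of $N_a(t)$ or $E(t)$ at a lag of $\tau$ sweeps. Let $S(f,N)=\sum_{\tau\in\mathbb Z}C(|\tau|,N)e^{-2\pi if\tau}$.

\begin{theorem}\label{noise}
There is $f_0>0$ such that, for all large $L$, both signals satisfy Eq.~(\ref{main}) for $0\le f\le f_0$ and $1\le\tau\le t_L$. For the same lags,
\[
C(\tau,N)-C(\tau+1,N)\asymp N/\tau,
\]
and the variance is $C(0,N)\asymp N\ln N$. For the energy,
\begin{equation}
C(\tau,N)=\Big(\frac{32}{7\pi}+o(1)\Big)N\ln\frac{L^{7/4}}{\chi(\tau)}
\qquad\text{as }L^{7/4}/\chi(\tau)\to\infty,\ \tau\ge1.
\label{amp}
\end{equation}
\end{theorem}

\begin{proof}
The spectrum of $\Lg$ lies in $[0,N]$. Put $\theta=(1-\lambda/N)^N$ and $\xi=(1-\theta)/\lambda$. For the energy, $C(\tau,N)=\int\theta^\tau d\rho$.

For $N_a$, let $I_i$ indicate that attempt $i$ is accepted. Given the configuration before the attempt, its mean is $N^{-1}\sum_xa_x$. By detailed balance, the same holds given the configuration after the attempt. With $\rho$ the measure for $a_0$, the Markov property gives
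\[
\Cov(I_i,I_l)=N^{-2}\int(1-\lambda/N)^{l-i-1}d\rho,\qquad l>i.
\]
Summing over two sweeps, or over one, yields
\[
C(\tau,N)=\int\xi^2\theta^{\tau-1}d\rho\quad(\tau\ge1),\qquad
C(0,N)=N\Var(I_1)+\int\xi_0\,d\rho,
\]
where $0\le\xi_0\le1$ and $\xi_0=1-1/N+O(\lambda)$.

Rates $\lambda>1$ have total mass $O(N)$ and satisfy $\theta\le1/e$, so they contribute $O(N)$ to $S$. For $\lambda\le1$, we have $1-\theta\asymp\lambda$ and $\xi^2/\theta=1+O(\lambda)\asymp1$. Also $\int\lambda\,d\rho\lesssim N$, and the total mass is at most $N^2$. Summing the Fourier series therefore gives
\[
S(f,N)=\int_{\lambda\le1}\frac{\xi^2}{\theta}\,\frac{1-\theta^2}{(1-\theta)^2+4\theta\sin^2\pi f}\,d\rho+O(N).
\]
For the energy, the same formula holds without the factor $\xi^2/\theta$. In both cases the integrand is comparable with $\lambda/(\lambda^2+f^2)$.

The measure $\rho$ has no mass below $1/t_L$. Summing the upper bound of Theorem~\ref{rates} over octaves bounds the integral by $O(N/(f+1/t_L))$. The window around $\lambda=f+1/t_L$ gives the matching lower bound. This dominates the $O(N)$ term when $f_0$ is small and $L$ is large.

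The kernel of $C(\tau,N)-C(\tau+1,N)$ is $O(\lambda e^{-\lambda\tau})$ for $\lambda\le1$ and $O(e^{-\tau})$ for $\lambda>1$. It is of order $1/\tau$ on the window around $\lambda=1/\tau$. The same summation gives $N/\tau$. Counting the windows between $1/t_L$ and $1/\tau$ gives the logarithmic decay, and counting all windows gives the variance.

For Eq.~(\ref{amp}), choose $R$ with $\Theta(R)\asymp\tau$. The octave bound gives $C(\tau,N)=\rho([0,1/\Theta(R)])+O(N)$. By Eqs.~(\ref{key}), (\ref{cov}) and (\ref{log}), this is $(8/\pi+o(1))N\ln(L/R)$. Lemma~\ref{time} gives $R^{7/4}\asymp\chi(\tau)$.
\end{proof}

Equation~(\ref{amp}) ties the energy noise to the diffusion of the magnetization, with no free parameter. If one assumes the scaling form $\chi(\tau)\asymp\tau^{7/(4z)}$, it reads $C(\tau,N)/N\simeq[8/(\pi z)]\ln(L^z/\tau)$.

{\it Conclusions}--
For the critical Ising model on a square lattice, every sufficiently wide window of relaxation rates between $1/t_L$ and 1 carries a weight of order $N$. As a result, the number of accepted spin flips has spectral exponent exactly 1, with no logarithmic correction, and its autocorrelation decays logarithmically. This proves, up to constant factors, the laws observed in Ref.~\cite{CY}. For the energy, Theorem~\ref{rates} also covers continuous-time Metropolis dynamics.

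Our bounds do not show that $fS(f,N)/N$ has a limit, so they do not establish the numerical data collapse onto one scaling function. We have not treated the Gaussian distribution of $N_a$, the number of flips accepted by the Metropolis rule, or other lattices. The proof uses planar crossing estimates and the simplicity of Ising interfaces, and the spectral exponent in three dimensions remains open.

\end{document}
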